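\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Idl}{\mathrm{Idl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tp}{\mathrm{tp}}

\title{An $\omega^\omega$ barrier for decidable theories\\ of embeddability orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the undecidability of the subword order has a purely order-theoretic cause. Every better-quasi-order with finite principal ideals and maximal order type at least $\omega^\omega$ has a hereditarily undecidable first-order theory. The same holds for every well-quasi-order of maximal order type at least $\omega^\omega$ once the sizes of elements can be compared. In particular, no decidable expansion of $(\bN,<)$ interprets the ordinal $\omega^\omega$. The bound is optimal. As an application, we determine all hereditary classes of finite binary structures and all minor-closed classes of graphs whose containment order has a decidable theory: they are the classes of polynomial growth.
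\end{abstract}

\section{Introduction}

The subword order on the words over two or more letters has an undecidable first-order theory \cite{Kus06}, and small fragments of the logic already suffice for this \cite{KS15,HSZ17,BGTZ23}. Kuske and Zetzsche \cite{KZ19} investigated whether decidability can be regained by shrinking the universe. They proved that it can for bounded context-free languages, where the order is definable in Presburger arithmetic. Other containment orders have been shown undecidable one at a time, among them those of labelled forests \cite{KudS07}, posets \cite{JM10}, graphs \cite{Wir16,RT16}, and integer partitions \cite{Wir19}; see \cite{Sel18} for a survey. Each of these proofs builds a coding from the combinatorics of the objects at hand.

This paper asks where the border of decidability lies for such orders in general. Our answer is in terms of the \emph{maximal order type} $o(P)$ of a well partial order (wpo) $P$, the largest order type of a linear extension. The orders $\bN^k$ of Dickson's lemma have maximal order type $\omega^k$ and decidable theories. We show that decidability ends at the limit of these ordinals.

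\begin{enumerate}
\item Let $P$ be any wpo with $o(P)\ge\omega^\omega$, and give its elements sizes such that each size occurs finitely often. Then $P$ with the comparison of sizes has an undecidable theory (Theorem~\ref{T-size}). Hence every wpo interpretable in a decidable expansion of $(\bN,<)$ has maximal order type below $\omega^\omega$ (Corollary~\ref{C-expansion}). Delhomm\'e's theorem that $\omega^\omega$ is not automatic \cite{Del04} is a special case. It thus follows from the decidability of automatic structures, without any pumping argument.

\item Let $P$ be a wpo with finite principal ideals and $o(P)\ge\omega^\omega$. If $P$ has only finitely many minimal infinite downsets, then the order alone has an undecidable theory (Theorem~\ref{T-pure}). The last hypothesis holds for all better-quasi-orders, so for arbitrary sets of words under the subword order and of trees under homeomorphic embedding. It also holds for the classes in the next item.

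\item Consider a hereditary class of finite structures with relations of arity at most two (words, permutations, graphs, posets, tournaments, and so on), or a minor-closed class of graphs. Its containment order has a decidable theory if, and only if, the class has polynomial growth. In that case, the order is definable in Presburger arithmetic (Theorem~\ref{T-classes}). So for these classes, the method of Kuske and Zetzsche accounts for every decidable case.
\end{enumerate}

All our undecidability results are hereditary, and none of them assumes that the order is computable. On the other hand, several of the papers cited above also determine the definable relations or treat small fragments, which we do not.

The first result rests on the Cantor--Bendixson rank in the space of ideals. Enumerate $P$ and record, for an element $a$, the times at which a minimal element not below $a$ appears. On a sufficiently coarse time scale, any set of times can be obtained in this way. Near an ideal of rank $k$, exactly the sets of at most $k$ times can be obtained. This yields monadic quantification together with a cardinality test, and hence grids. Coding sets by the times at which an approximation changes is an idea that also occurs in work of Hieronymi and Walsberg on dense orders \cite{HW18}. What we add is the use of the rank as a counter.

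For the second result, the time scale has to be defined from the order. Each minimal infinite downset measures time in its own way, and these measurements need not be related. We synchronise a suitable subset of them by means of a second family of ideals of much higher rank.

The third result combines the second with a structure theory. The latter follows Pouzet's work on profiles \cite{Pou06,PT13}, where the connection between polynomial growth and ordinal invariants was discovered. For graphs and permutations, the structure of the classes of polynomial growth is also known from \cite{BBSS09,HV06}. We prove the version that we need.

\section{Preliminaries}

Let $(P,\sqsubseteq)$ be a partial order. We write $\dn a$ and $\up a$ for the sets of elements below and above $a$. A \emph{downset} is a downward closed subset, and an \emph{ideal} is a nonempty directed downset. We call $P$ \emph{lower finite} if all sets $\dn a$ are finite. We set $[n]=\{1,\dots,n\}$.

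The order is a \emph{wpo} if every infinite sequence has an infinite non-decreasing subsequence. Quasi-orders are identified with their quotient orders. In a wpo, every set has finitely many minimal elements, there is no infinite descending chain of downsets, and every downset is a finite union of ideals. The maximal order type $o(P)$ exists, and $o(S)\le o(P)$ for $S\subseteq P$ \cite{JP77}. In a lower finite wpo, the elements $x$ with $|\dn x|=n$ form an antichain, which is finite. So such an order is countable and, if infinite, has a linear extension of type $\omega$.

A \emph{ray} is a minimal infinite downset. Every infinite downset of a wpo contains a ray. The only property of better-quasi-orders (bqos) that we need is that their downsets form no infinite antichain under inclusion \cite{NW65}. In particular, a bqo has finitely many rays.

A theory is \emph{hereditarily undecidable} if all its deductively closed subsets are undecidable. We use the following classical criterion \cite{ELTT65}: if a fixed list of formulas interprets, with varying parameters, every nonempty finite directed graph in a structure $\cS$, then the theory of $\cS$ is hereditarily undecidable. It follows from the recursive inseparability of the finitely satisfiable and the unsatisfiable sentences about one binary relation.

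\medskip
Now let $P$ be a countable wpo. We regard its subsets as points of the compact space $\{0,1\}^P$. For a closed set $\cX$, let $\cX^{(0)}=\cX$, and let $\cX^{(k+1)}$ consist of the non-isolated points of $\cX^{(k)}$. The \emph{rank} of $\cX$ is $\sup\{k\in\bN\mid\cX^{(k)}\ne\emptyset\}$.

The set $\Idl(P)$ of ideals is the closure of $\{\dn a\mid a\in P\}$. Indeed, every finite subset of an ideal has an upper bound in it. Conversely, a convergent sequence $(\dn a_n)$ has a non-decreasing subsequence, and the limit is the union of this subsequence.

For a downset $N$, let
\[
  \Tr(N)=\{I\cap N\mid I\in\Idl(P)\}
\]
be the closed set of \emph{traces} on $N$. Its rank is the \emph{trace rank} of $N$. On any given finite subset of $N$, each trace agrees with some $\dn a$, where $a\in P$. The \emph{obstructions} of a trace $K$ are the minimal elements of $N\setminus K$. They form a finite set $\partial K$ that determines $K$. If two traces agree on a downset $D\subseteq N$, then they have the same obstructions in $D$.

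The next two lemmas are of a standard kind (see \cite{PS06} for the topology of ideals), and we prove them for completeness.

\begin{lemma}\label{L-rank}
For a countable wpo $P$, we have $o(P)\ge\omega^\omega$ if, and only if, $\Idl(P)$ has infinite rank.
\end{lemma}

\begin{proof}
For $S\subseteq P$, let $\overline S$ be the closure of $\{\dn s\mid s\in S\}$. We show by induction that $o(S)\ge\omega^k$ implies $\overline S^{(k)}\ne\emptyset$. This is clear for $k=0$. If $o(S)\ge\omega^{k+1}$, then some linear extension of $S$ begins with intervals $S_0,S_1,\dots$ of type $\omega^k$. Choose $K_i\in\overline{S_i}^{(k)}$. As a union of sets $\dn s$ with $s\in S_i$, the ideal $K_i$ meets $S_i$ and no $S_j$ with $j>i$. So the $K_i$ are distinct, and they accumulate at a point of $\overline S^{(k+1)}$.

Conversely, we show that $x\in I\in\Idl(P)^{(k)}$ implies $o(I\cap\up x)\ge\omega^k$. Again, $k=0$ is clear. Let $I\in\Idl(P)^{(k+1)}$ and $x_0=x$. Given $x_i\in I$, choose $J_i\ne I$ in $\Idl(P)^{(k)}$ agreeing with $I$ on $\partial I\cup\{x_i\}$. Then $x_i\in J_i\subsetneq I$. Choose $x_{i+1}\in I\setminus J_i$ above $x_i$. For $j>i$, no element of $J_j\cap\up x_j$ is below an element of $J_i\cap\up x_i$. Concatenating maximal linear extensions of these sets therefore gives $o(I\cap\up x)\ge\omega^{k+1}$.
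\end{proof}

\begin{lemma}\label{L-fibre}
Let $\pi\colon\cX\to\cY$ be a continuous map between closed sets, and let $a,b\ge1$. If $\cY$ has rank less than $a$ and $\cX$ has rank at least $ab$, then some fibre of $\pi$ has rank at least~$b$.
\end{lemma}

\begin{proof}
Suppose not. We show $\pi(\cX^{(ib)})\subseteq\cY^{(i)}$ by induction on $i$. If $y$ is isolated in $\cY^{(i)}$, then $\pi^{-1}(y)\cap\cX^{(ib)}$ is open in $\cX^{(ib)}$ and lies in a fibre. So it is disjoint from $\cX^{(ib+b)}$. For $i=a$, we obtain the contradiction $\cX^{(ab)}=\emptyset$.
\end{proof}

\section{The first-order theory with a clock}\label{S-clock}

In this section, we prove that a high trace rank and a rough notion of time together give undecidability. Let $\cS$ be an expansion of a lower finite wpo $P$.

An \emph{enumerated downset} is an infinite downset $N$ together with a linear extension $<$ of type $\omega$. We identify $(N,<)$ with $(\bN,<)$. Note that each initial interval $[0,m)$ is a downset of $P$. A \emph{scale} of length $s$ is a sequence $0<m_0<\dots<m_s$. It cuts $N$ into the \emph{segments}
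\[
 B_0=[0,m_0),\qquad B_j=[m_{j-1},m_j)\ \text{ for } j\in[s],\qquad B_{s+1}=[m_s,\infty).
\]
For $f\colon\bN\to\bN$, the scale is \emph{$f$-sparse} if $m_0\ge f(0)$ and $m_j\ge f(m_{j-1})$ for $j\in[s]$. A binary relation $\prec$ on $N$ \emph{follows} the scale if
\[
  x\prec y\ \text{ and }\ y\not\prec x\qquad\text{whenever } x\in B_i,\ y\in B_j,\text{ and } i+2\le j .
\]
Nothing is required for equal or adjacent segments. A formula $\psi(x,y,\overline z)$ is a \emph{clock} for $N$ if, for all $s$ and $f$, there are parameters $\overline z$ such that $\psi$ defines a relation following some $f$-sparse scale of length $s$.

Given a scale, the \emph{spectrum} of a trace $K\in\Tr(N)$ is
\[
  \Sp(K)=\{j\in[s]\mid \partial K\cap B_j\ne\emptyset\}.
\]
It depends only on $K\cap[0,m_s)$. The following lemma turns the rank into a counter.

\begin{lemma}\label{L-count}
Let $N$ be an enumerated downset of trace rank at least $k$. There are a trace $K^*$ and a function $f$ such that the following holds for every $f$-sparse scale.
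\begin{enumerate}
\item[(a)] Every $X\subseteq[s]$ with $|X|\le k$ is the spectrum of a trace that agrees with $K^*$ on each segment whose index is smaller than all members of $X$.
\item[(b)] If a trace $K$ agrees with $K^*$ on $B_0$, then $\Sp(K)\setminus\{1\}$ does not contain $k+1$ pairwise non-consecutive numbers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cX=\Tr(N)$, and let $K^*$ be an inclusion-minimal member of $\cX^{(k)}$. We impose finitely many lower bounds on each value of $f$. The first is $\partial K^*\subseteq[0,f(0))$. Then any trace that agrees with $K^*$ on $B_0$ is contained in $K^*$. So $K^*$ is the only such trace in $\cX^{(k)}$, and there is none in $\cX^{(k+1)}$.

(a) Let $m\in\bN$, $i\in[k]$, and $K\in\cX^{(i)}$ with $\partial K\subseteq[0,m)$. Choose $K'\ne K$ in $\cX^{(i-1)}$ that agrees with $K$ on $[0,m)$. Then $\partial K'$ consists of $\partial K$ and a nonempty set of elements $\ge m$. For fixed $m$, there are finitely many pairs $(i,K)$. So we can require $\partial K'\subseteq[0,f(m))$ for all of them. Now start from $K^*$ and apply the step $K\mapsto K'$ with $m=m_{j-1}$ for each $j\in X$, in increasing order. The step for $j$ adds obstructions in $B_j$ and nowhere else.

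(b) Let $m\in\bN$, $0\le i\le k$, and $Z\subseteq[0,m)$. The set of all $K'\in\cX^{(i)}$ with $K'\cap[0,m)=Z$ is compact. If it is disjoint from $\cX^{(i+1)}$, then it is also discrete and hence finite. Let $T_m$ be the union of the finite sets that arise in this way, for all $i$ and $Z$. We require $\partial K'\subseteq[0,f(m))$ for all $K'\in T_m$.

Let $K$ agree with $K^*$ on $B_0$. For $0\le j\le s$, let $\rho_j$ be the largest $i$ such that some member of $\cX^{(i)}$ agrees with $K$ on $[0,m_j)$. Then
\[
  k\ge\rho_0\ge\rho_1\ge\dots\ge\rho_s\ge0 .
\]
Suppose $j\ge2$ and $\rho_j=\rho_{j-2}$. Let $K'\in\cX^{(\rho_j)}$ agree with $K$ on $[0,m_j)$. Then $K'\in T_{m_{j-2}}$, so $\partial K'\subseteq[0,m_{j-1})$. Since $K$ and $K'$ have the same obstructions in $[0,m_j)$, we get $j\notin\Sp(K)$. Thus $\rho_j<\rho_{j-2}$ for every $j\in\Sp(K)\setminus\{1\}$. Pairwise non-consecutive numbers $j$ account for distinct drops in the above sequence, and there are at most $k$ drops.
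\end{proof}

\begin{proposition}\label{P-clock}
Let $\nu$ and $\psi$ be formulas. Suppose that, for each $n$, the formula $\nu$ defines with suitable parameters a downset $N$ of trace rank at least $n$, and that $\psi$ is a clock for some enumeration of $N$. Then a fixed list of formulas interprets every nonempty finite directed graph in $\cS$ with parameters.
\end{proposition}

\begin{proof}
Let the graph have vertex set $[k]$. Set $n=k^2$ and $s=8n+5$, and choose $N$ of trace rank at least $n$. Apply Lemma~\ref{L-count} once for $n$ and once for $k$, and let $K^*$ be the trace obtained for $k$. The clock provides a scale of length $s$ that is sparse for both functions, and a definable relation $\prec$ that follows it.

For $a\in P$, write $\partial a$ and $\Sp(a)$ for the obstructions and the spectrum of $\dn a\cap N$. The relation $x\in\partial a$ is definable. Every trace agrees with some $\dn a$ on $[0,m_s)$, so we can realise the spectra from Lemma~\ref{L-count}(a) by elements of $P$.

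\emph{Step 1: the linear order $[n]$.} Choose $c\in B_2$, $d\in B_{s-1}$, and $a_L,a_R\in P$ with
\[
  \Sp(a_L)=\{8i-2\mid i\in[n]\},\qquad \Sp(a_R)=\{8i+2\mid i\in[n]\}.
\]
Let $L=\{x\in\partial a_L\mid c\prec x\prec d\}$, and define $R$ likewise from $a_R$. The condition $c\prec x\prec d$ removes precisely the obstructions in $B_0\cup B_{s+1}$. Hence $L$ and $R$ are unions of nonempty sets $L_i\subseteq B_{8i-2}$ and $R_i\subseteq B_{8i+2}$, $i\in[n]$. For $l\in L_i$ and $r\in R_j$, we have $l\prec r$ iff $i\le j$, and $r\prec l$ iff $j<i$.

Call $(l,r)\in L\times R$ a \emph{bracket} if $l\prec r$ and there are no $r'\in R$ and $l'\in L$ with $l\prec r'\prec l'\prec r$. The brackets are the members of the sets $L_i\times R_i$. A bracket $(l,r)$ has a smaller index $i$ than a bracket $(l',r')$ iff $r\prec l'$. Thus, the brackets modulo equality of indices interpret $([n],<)$.

\emph{Step 2: all subsets of $[n]$.} For $a\in P$, let
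\[
  X(a)=\{i\in[n]\mid l\prec x\prec r\text{ for some }x\in\partial a\text{ and }(l,r)\in L_i\times R_i\}.
\]
The relation $i\in X(a)$ is definable. Since $\prec$ follows the scale,
\begin{equation}\label{E-window}
  8i\in\Sp(a)\ \Longrightarrow\ i\in X(a)\ \Longrightarrow\ \Sp(a)\cap[8i-3,\,8i+3]\ne\emptyset .
\end{equation}
Given $X\subseteq[n]$, Lemma~\ref{L-count}(a) for $n$ yields $a$ with $\Sp(a)=\{8i\mid i\in X\}$, and then $X(a)=X$. So quantification over $P$ simulates quantification over the subsets of $[n]$.

\emph{Step 3: counting.} Choose $b\in P$ such that $\dn b$ agrees with $K^*$ on $[0,m_s)$. Call $a$ \emph{good} if $\dn a$ and $\dn b$ agree on $\{x\in N\mid x\prec c\}$. This set contains $B_0$ and is contained in $B_0\cup\dots\cup B_3$. If $|X|\le k$, then Lemma~\ref{L-count}(a) for $k$ yields a good $a$ with $X(a)=X$. Conversely, let $a$ be good. By \eqref{E-window}, the set $\Sp(a)\setminus\{1\}$ contains $|X(a)|$ pairwise non-consecutive numbers. So $|X(a)|\le k$ by Lemma~\ref{L-count}(b). Hence the property $|X|\le k$ is definable.

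\emph{Step 4: the graph.} Arrange $[n]$ in $k$ rows of length $k$. We have $j=i+k$ iff $i<j$, the interval $(i,j]$ has at most $k$ elements, and $[i,j]$ has more. Two positions are in the same column iff every subset of $[n]$ that contains one of them and is closed under $\pm k$ contains the other. The rows start at the positions in the column of $1$, so lying in the same row is definable as well.

Take two more parameters. One codes the diagonal, and the other codes the set $E$ of positions $(i-1)k+j$ such that $(i,j)$ is an edge. Draw an edge between diagonal positions $x$ and $y$ if some position of $E$ is in the row of $x$ and in the column of $y$. The result is the given graph. None of the formulas depends on $k$.
\end{proof}

\begin{remark}\label{R-local}
Only finitely many elements matter in this interpretation: the parameters, the elements of $[0,m_s)$, and one element $a$ with $X(a)=X$ for each $X\subseteq[n]$, chosen good if $|X|\le k$. Suppose we restrict all quantifiers to a downset $G$ that contains these, while $N$ and $\prec$ keep their meaning. Being an obstruction is the same in $G$ as in $P$. So the brackets, the sets $X(a)$, and goodness are unchanged, and we interpret the same graph.
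\end{remark}

\section{The first-order theory with size comparison}

A \emph{norm} on a set $P$ is a map $|\cdot|\colon P\to\bN$ with finite fibres, such as the length of a word. We do not require it to be monotone. Comparing norms provides a clock directly, and this gives our first result.

\begin{theorem}\label{T-size}
Let $(P,\sqsubseteq)$ be a wpo with $o(P)\ge\omega^\omega$, and let $|\cdot|$ be any norm on $P$. The expansion of $(P,\sqsubseteq)$ by the relation $|x|\le|y|$ has a hereditarily undecidable theory.
\end{theorem}

\begin{proof}
Let $x\sqsubseteq'y$ iff $x\sqsubseteq y$ and $|x|\le|y|$. This definable relation is a lower finite wpo. Every linear extension of $\sqsubseteq$ extends $\sqsubseteq'$, so its maximal order type is at least $\omega^\omega$. We apply Proposition~\ref{P-clock} to $\sqsubseteq'$ with $N=P$. The trace rank is infinite by Lemma~\ref{L-rank}. Enumerate $P$ by increasing norm, extending $\sqsubseteq'$. The relation $|x|<|y|$ follows every scale in which each segment contains two elements of different norms. Hence it is a clock.
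\end{proof}

For instance, two linear orders of types $\omega$ and $\omega^\omega$ on the same set always have an undecidable joint theory, however they are interleaved.

\begin{corollary}\label{C-expansion}
If a wpo $P$ is first-order interpretable in an expansion of $(\bN,<)$ with a decidable theory, then $o(P)<\omega^\omega$. In particular, this holds for every word-automatic wpo.
\end{corollary}

\begin{proof}
The elements of $P$ are classes of tuples from $\bN^d$. Let the norm of a class be the least $m$ such that the class meets $\{0,\dots,m\}^d$. The comparison of norms is definable, and so are all parameters. Hence Theorem~\ref{T-size} applies. An infinite word-automatic structure remains automatic, and thus decidable, when the length-lexicographic order is added. This order has type $\omega$.
\end{proof}

The corollary also covers structures that are not given by automata, such as Semenov's arithmetic $(\bN,+,2^x)$ \cite{Sem83}.

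\section{The first-order theory of the order alone}

We now define a clock without any help from a norm.

\begin{theorem}\label{T-pure}
Let $P$ be a lower finite wpo with finitely many rays, for instance a lower finite bqo. If $o(P)\ge\omega^\omega$, then the theory of $P$ is hereditarily undecidable. So is the theory of every partial order that has $P$ as a downset.
\end{theorem}

The orders $\bN^k$ show that $\omega^\omega$ cannot be lowered, here or in Theorem~\ref{T-size}. Lower finiteness cannot be dropped, since the ordinal $\omega^\omega$ has a decidable theory.

Fix $P$ as in the theorem, and let $R_1,\dots,R_p$ be its rays. For $r\in R_j$, the downset $R_j\setminus\up r$ is finite by minimality. Together with lower finiteness, this gives the following.
\begin{itemize}
\item[$(*)$] If $F\subseteq P$ is finite, then all but finitely many $r\in R_j$ are above every element of $F\cap R_j$ and below no element of $F$.
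\end{itemize}
For $\sigma\subseteq[p]$, a \emph{$\sigma$-slab} is a downset of the form
\[
  P\setminus\bigcup_{j\notin\sigma}\up r_j\qquad\text{with }r_j\in R_j .
\]
An $\emptyset$-slab contains no ray and is therefore finite. By $(*)$, every finite set lies in an $\emptyset$-slab. The only $[p]$-slab is $P$, and its trace rank is infinite by Lemma~\ref{L-rank}.

Choose $\sigma$ minimal such that no natural number bounds the trace ranks of the $\sigma$-slabs. Then $\sigma\ne\emptyset$, and there is $\beta\ge1$ such that, for all $j\in\sigma$, every $(\sigma\setminus\{j\})$-slab has trace rank less than $\beta$.

\begin{lemma}\label{L-sync}
There is a formula that is a clock for every enumerated $\sigma$-slab.
\end{lemma}

\begin{proof}
Let $N$ be an enumerated $\sigma$-slab. Intervals $[0,h)$ refer to its enumeration. For $v\in P$, let
\[
  C(v)=\{x\in N\mid \dn x\cap R_j\subseteq\dn v\text{ for all }j\in\sigma\}.
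\]
For each $j\in\sigma$, there is $r_j\in R_j$ that is not below $v$, and no member of $C(v)$ is above it. So $C(v)$ lies in an $\emptyset$-slab and is finite. The clock will be
\begin{equation}\label{E-clock}
  x\prec y\iff \exists v\in V\colon x\in C(v)\land y\notin C(v)
\end{equation}
for a finite set $V$ that we construct next.

Let $s$ and $f$ be given. We can assume that $f$ is increasing and that $f(m)>m$ for all $m$. Define numbers $b_i$ by $b_{2s}=1$ and $b_{i-1}=\beta^p b_i+1$ for $0\le i\le 2s$. Choose a second $\sigma$-slab $N'$ of trace rank at least $b_{-1}$. For $-1\le i\le2s$, we construct
\begin{itemize}
\item a number $h_i$,
\item a downset $E_i\subseteq N'$, and
\item a closed set $\cX_i\subseteq\Tr(N')$ of rank at least $b_i$ whose members agree on $E_i$.
\end{itemize}
The members of $\cX_i$ then have the same finite set $O_i$ of obstructions in $E_i$. The sets $E_i$ will increase and the sets $\cX_i$ will decrease, so that $O_{i'}\cap E_i=O_i$ for $i\le i'$. We start with $h_{-1}=0$, $E_{-1}=\emptyset$, and $\cX_{-1}=\Tr(N')$. Round $i\ge0$ has four steps.

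First, choose $h_i\ge f(h_{i-1})$ such that
\begin{equation}\label{E-upper}
  C(v)\subseteq[0,h_i)\qquad\text{for all }v\in O_{i-1}.
\end{equation}

Second, the set $\cX_{i-1}^{(b_{i-1}-1)}$ has two distinct members. They have the same obstructions in $E_{i-1}$, so one of them has an obstruction $v_i\in N'\setminus E_{i-1}$. Let $\cY$ consist of all members of $\cX_{i-1}$ that have $v_i$ as an obstruction. Since $\dn v_i$ is finite, $\cY$ is closed and open in $\cX_{i-1}$. Hence it has rank at least $b_{i-1}-1=\beta^pb_i$.

Third, use $(*)$ to choose $r_j\in R_j$ for each $j\in\sigma$ such that $r_j$ is not below $v_i$, is above all of $R_j\cap[0,h_i)$, and is above the element of $R_j$ chosen in the previous round, if any. Set
\[
  E_i=\bigcup_{j\in\sigma}(N'\setminus\up r_j).
\]
Then $E_{i-1}\cup\{v_i\}\subseteq E_i$. An element of $N'\setminus E_i$ is above all these $r_j$, and $[0,h_i)$ is a downset. Therefore
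\begin{equation}\label{E-lower}
  [0,h_i)\subseteq C(v)\qquad\text{for all }v\in N'\setminus E_i .
\end{equation}

Fourth, each set $N'\setminus\up r_j$ is a $(\sigma\setminus\{j\})$-slab. So restricting traces to it is a continuous map into a set of rank less than $\beta$. Applying Lemma~\ref{L-fibre} once for each $j\in\sigma$, we find a closed set $\cX_i\subseteq\cY$ of rank at least $b_i$ whose members agree on $E_i$. Note that $v_i\in O_i$.

After the last round, set $V=O_{2s}$ and $m_j=h_{2j}$ for $0\le j\le s$. This scale is $f$-sparse. To see that \eqref{E-clock} follows it, let $j<s$, $x<h_{2j}$, and $y\ge h_{2j+2}$. The element $v_{2j+1}\in V$ lies in $O_{2j+1}\setminus E_{2j}$. By \eqref{E-lower} and \eqref{E-upper}, the set $C(v_{2j+1})$ contains $x$ but not $y$. Thus $x\prec y$. Conversely, let $v\in V$ with $y\in C(v)$. Then $v\notin O_{2j+1}$ by \eqref{E-upper}, hence $v\notin E_{2j+1}$, and so $x\in C(v)$ by \eqref{E-lower}. Thus $y\not\prec x$.

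It remains to express \eqref{E-clock} by one formula. Each ray is defined by the finitely many minimal elements of its complement, and each slab is defined by at most $p$ parameters. Choose an $\emptyset$-slab $F\supseteq V$ and a trace $K\in\cX_{2s}$. Since $F$ is finite, some $\dn a$ agrees with $K$ on $F\cap N'$. Then $V$ is the set of minimal elements of $(E_{2s}\cap F)\setminus\dn a$. As $E_{2s}$ is a union of $|\sigma|$ slabs, only the parameters of this definition depend on $N$, $s$, and $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-pure}]
The $\sigma$-slabs are defined by one formula and have arbitrarily large trace rank. By Lemma~\ref{L-sync} and Proposition~\ref{P-clock}, all nonempty finite directed graphs are uniformly interpretable in $P$.

Now let $P$ be a downset of a partial order $Q$, and write $P$ as a union of $q$ ideals. Then every finite subset of $P$ lies in a set $G=\dn e_1\cup\dots\cup\dn e_q$ with $e_1,\dots,e_q\in P$. These sets $G$ are uniformly definable in $Q$. Choose $G$ so that it contains $V$, all parameters, and the elements listed in Remark~\ref{R-local}. The definitions of the slabs and rays are quantifier-free. Those of $v\in V$ and $x\in C(v)$ only quantify over elements below $v$ and $x$, respectively. So $N$ and $\prec$ keep their meaning in $G$. By Remark~\ref{R-local}, relativising all formulas to $G$ interprets the same graph in $Q$.
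\end{proof}

\section{The first-order theory of downward closed classes}

In this section, we show that the bound $\omega^\omega$ is the exact border of decidability for the usual classes of finite objects. A \emph{binary structure} is a finite structure over a fixed finite signature of relations of arity at most two. We identify isomorphic structures and allow the empty one. A class is \emph{hereditary} if it is closed under induced substructures. Words are coloured linear orders and permutations are pairs of linear orders, so subword-closed languages and permutation classes are examples. Graphs are finite and simple. A class has \emph{polynomial growth} if the number of its members with at most $n$ elements is bounded by a polynomial in $n$.

\begin{theorem}\label{T-classes}
Let $\cC$ be a hereditary class of binary structures ordered by embeddability, or a minor-closed class of graphs ordered by the minor relation. The following are equivalent.
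\begin{enumerate}
\item The first-order theory of $(\cC,\sqsubseteq)$ is decidable.
\item $(\cC,\sqsubseteq)$ is isomorphic to an order on tuples that is definable in $(\bN,+)$.
\item $\cC$ has polynomial growth.
\item $(\cC,\sqsubseteq)$ is a wpo with $o(\cC)<\omega^\omega$.
\end{enumerate}
If these conditions fail, then the theory is hereditarily undecidable.
\end{theorem}

Under condition 2, the order is automatic. So its theory remains decidable with constants and with threshold- and modulo-counting quantifiers \cite{KRS04}.

Below, we single out the \emph{simple} classes by an explicit structural condition. The theorem follows from two propositions about them, which we prove afterwards.

\begin{proof}[Proof of Theorem~\ref{T-classes}]
The order is lower finite, and it has finitely many rays. Indeed, an infinite minor-closed class contains all edgeless graphs. By Ramsey's theorem, an infinite hereditary class contains, for some atomic type of pairs, all structures that can be linearly ordered so that every increasing pair has this type (and there are such structures of every size). There are finitely many atomic types.

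If $\cC$ is simple, then by Proposition~\ref{P-simple} it is a wpo satisfying conditions 2 and 3. Condition~1 follows from condition 2, and condition 4 then follows from Theorem~\ref{T-pure}. If $\cC$ is not simple, then conditions 3 and 4 fail by Proposition~\ref{P-wild}. By the same proposition and Theorem~\ref{T-pure}, the theory is hereditarily undecidable. So conditions 1 and 2 fail, too.
\end{proof}

\subsection{Simple classes}

The \emph{sort} of an element of a binary structure is the isomorphism type of the substructure that it induces. For $x\ne y$, the \emph{type} $\tp(x,y)$ records which atomic formulas $R(x,y)$ and $R(y,x)$ hold. Its \emph{converse} is $\tp(y,x)$, and it is \emph{symmetric} if it equals its converse.

A \emph{$k$-description} of a structure is a partition into $k$ possibly empty \emph{parts} $V_1,\dots,V_k$, each consisting of elements of one sort, together with \emph{default types} $\theta(i,j)$. For $i\ne j$, the type $\theta(j,i)$ has to be the converse of $\theta(i,j)$. The part $V_i$ is called \emph{ordered} if $\theta(i,i)$ is not symmetric. We require the following.
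\begin{itemize}
\item If $V_i$ is ordered, then the relation $\tp(x,y)=\theta(i,i)$ is a strict linear order on $V_i$, and $\tp(x,y)=\theta(i,j)$ for all $x\in V_i$ and $y\in V_j$ with $j\ne i$.
\item Join distinct elements $x\in V_i$ and $y\in V_j$ of unordered parts by an edge if $\tp(x,y)\ne\theta(i,j)$. The connected components of the resulting graph on the whole structure are the \emph{cells}. Each cell has at most $k$ elements.
\end{itemize}
A hereditary class is \emph{simple} if, for some $k$, all its members have a $k$-description. A minor-closed class is \emph{simple} if it omits some path and some disjoint union of stars.

\begin{proposition}\label{P-simple}
A simple class is a wpo of polynomial growth, and its order is isomorphic to one that is definable in $(\bN,+)$.
\end{proposition}

\begin{proof}
We begin with hereditary classes. The \emph{code} of a $k$-description consists of a \emph{header}, which lists the sorts and default types, and a vector $\overline n\in\bN^d$. The vector counts the cells of each isomorphism type, where isomorphisms have to preserve the parts. There are finitely many headers. The code determines the structure, and increasing $\overline n$ yields a superstructure. So the structures with a $k$-description have polynomial growth, and they form a wpo by Dickson's lemma.

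Fix two headers. For the first, let $u_1,\dots,u_d$ be words that list the elements of the possible cell types, with all letters distinct. The structure with vector $\overline n$ is first-order definable on the positions of $u_1^{n_1}\cdots u_d^{n_d}$, uniformly in $\overline n$. Hence a monadic second-order formula $\varphi(X_1,\dots,X_{d'})$ about this word can express the following: some substructure has a $k$-description with the second header, and each $X_i$ consists of exactly one element from each of its cells of the $i$th type. By B\"uchi's theorem \cite{Buc60}, the words annotated with satisfying assignments form a regular language. By Parikh's theorem \cite{Par66}, the set of resulting tuples $(\overline n,|X_1|,\dots,|X_{d'}|)$ is semilinear. This set is the embeddability relation between codes with the two headers.

Since $\cC$ is a downset in a wpo, it is described by finitely many excluded structures. So its set of codes is definable in $(\bN,+)$. Selecting the lexicographically least code of each member gives the required copy.

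Now let $\cC$ be minor-closed. For some $t$, it omits the path on $t$ vertices and the union of $t$ disjoint stars with $t$ leaves each. In a member of $\cC$, delete the vertices of a maximal family of disjoint subgraphs that are such stars. These are at most $t(t+1)$ vertices. The rest has degree less than $t$ and no path on $t$ vertices, so its components have bounded size. As the header, take the graph on the deleted vertices, with these vertices numbered. Let the vector count the components according to their isomorphism type, including their edges to the deleted vertices.

The above argument now applies to words $u_0u_1^{n_1}\cdots u_d^{n_d}$ that have one position for each vertex and each edge. The formula $\varphi$ guesses the deleted vertices and edges, the contracted edges, and a representative of each vertex of the resulting minor. From these sets, it defines the adjacency relation of the minor and describes a code of it as before.
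\end{proof}

\subsection{Classes that are not simple}

\begin{proposition}\label{P-wild}
If $\cC$ is not simple, then it has a downset $\cI$ that is a wpo with $o(\cI)\ge\omega^\omega$ and does not have polynomial growth.
\end{proposition}

We obtain both properties from one kind of witness. Let $A\colon\bN^d\to\cI$ be monotone. For $\overline n\in\bN^i$ with $i\le d$, let $J(\overline n)$ be the ideal generated by the values of $A$ whose first $i$ arguments are $\overline n$. We call $A$ a \emph{$d$-tower} if
\begin{itemize}
\item[(T1)] $J(\overline n,m)\ne J(\overline n)$ for all $i<d$, $\overline n\in\bN^i$, and $m\in\bN$, and
\item[(T2)] on $\{0,\dots,n\}^d$, the map $A$ takes $\Omega(n^d)$ values, each with $O(n)$ elements.
\end{itemize}
The ideal $J(\overline n)$ is the limit of the increasing sequence $(J(\overline n,m))_m$. So (T1) implies by induction that $\Idl(\cI)$ has rank at least $d$. By Lemma~\ref{L-rank}, it therefore suffices to find a downset $\cI$ that is a wpo and has a $d$-tower for every $d$.

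In a binary structure, an element $z\notin\{x,y\}$ \emph{distinguishes} $x$ and $y$ if $\tp(z,x)\ne\tp(z,y)$. A \emph{block} is a set $S$ of elements of one sort such that no element outside $S$ distinguishes two of its members, and such that, for some linear order on $S$, all increasing pairs have the same type. It is a \emph{chain} if this type is not symmetric. Blocks restrict to blocks in substructures. The definition also gives the following.
\begin{itemize}
\item[$(\dagger)$] An element $z$ distinguishes two members $x,y$ of a block $S$ if, and only if, $S$ is a chain and $z$ lies in $S$ strictly between $x$ and $y$.
\end{itemize}

\begin{lemma}\label{L-blocks}
Let $A\colon\bN^d\to\cI$ be monotone and $c\in\bN$. Suppose that each $A(\overline n)$ consists of disjoint blocks $U_1,\dots,U_d$ with $|U_i|=n_i+1$ and of $c$ further elements, and that no block of $A(\overline n)$ meets two of the $U_i$. Then $A$ is a $d$-tower.
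\end{lemma}

\begin{proof}
For $\overline n\in\bN^i$, each member of $J(\overline n,m)$ is covered by $d-i-1$ blocks and a bounded number of further elements. This fails for a value of $A$ in which $U_{i+1},\dots,U_d$ are all large. So (T1) holds.

Suppose $A(\overline n)\cong A(\overline n')$ and $n_i\ge c$ for all $i$. Identify the two structures. Each $U_i$ meets some $U'_j$, and each $U'_j$ meets at most one $U_i$. This gives a permutation $\pi$ with $n_i\le n'_{\pi(i)}+c$. Since $\overline n$ and $\overline n'$ have the same sum, we get $|n_i-n'_{\pi(i)}|\le dc$. So there are boundedly many possibilities for $\overline n'$, and (T2) follows.
\end{proof}

A \emph{pattern} is a structure $M$ on a set $W\times\bN$, with $W$ finite, in which the sort of $(u,p)$ depends only on $u$, and $\tp((u,p),(v,q))$ depends only on $u$, $v$, and the relative order of $p$ and $q$. This is a multichainable structure in the sense of Pouzet \cite{Pou06}. The sets $W\times\{p\}$ are its \emph{columns}. Its \emph{age} is the class of its finite substructures.

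\begin{lemma}\label{L-pattern}
If the age of a pattern $M$ is not simple, then it has a $d$-tower for every $d$.
\end{lemma}

\begin{proof}
Suppose there is no $d$-tower. For $u\in W$, let $\Lambda(u)$ be the set of all $v$ such that $(v,q)$ distinguishes $(u,p)$ and $(u,p')$ for $p<q<p'$. Note that $v\in\Lambda(u)$ iff $u\in\Lambda(v)$.

We claim that $\Lambda(u)\times\bN$ is a chain in $M$ whenever $\Lambda(u)\ne\emptyset$. Let $A(\overline n)$ be the substructure consisting of sets $U_1,\dots,U_d$, in this order, with three full columns between consecutive ones. Here $U_i$ consists of the elements $(u,p)$ for $n_i+1$ consecutive numbers $p$. Each $U_i$ is a block. By Lemma~\ref{L-blocks}, some block $S$ of some $A(\overline n)$ contains elements $x\in U_i$ and $y\in U_j$ with $i<j$.

Consider the three columns after $U_i$. An element $(v,q)$ of them distinguishes $x$ and $y$ iff $v\in\Lambda(u)$. By $(\dagger)$, the block $S$ is a chain, and these elements are precisely those of the three columns that lie in $S$ between $x$ and $y$. An interval of a chain is again a chain. So these elements form a chain in the substructure on the three columns. Being a chain of a given type is a condition on triples of elements, and a triple meets at most three columns. The claim follows.

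If $v\in\Lambda(u)$, then the chain $\Lambda(u)\times\bN$ contains $\{v\}\times\bN$, so $\Lambda(v)\subseteq\Lambda(u)$ by $(\dagger)$. By symmetry, $\Lambda(v)=\Lambda(u)$. Thus, the nonempty sets $\Lambda(u)$ partition $\{u\mid\Lambda(u)\ne\emptyset\}$. Take the corresponding chains as ordered parts, and the sets $\{u\}\times\bN$ with $\Lambda(u)=\emptyset$ as unordered parts. Between a chain and any other part, the type is constant. Within and between unordered parts, it is constant on pairs from different columns. So each cell lies in a column, and every finite substructure has a $|W|$-description. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-wild}]
If $\cC$ is minor-closed, it contains all disjoint unions of paths or all disjoint unions of stars. Let $\cI$ be such a subclass. It is a downset, and a wpo by Higman's lemma. Let $A(n_d,\dots,n_1)$ have $n_i$ components with $i$ vertices, for each $i\in[d]$. This map is injective. The number of components with at least $i$ vertices is bounded in $J(n_d,\dots,n_i)$ and unbounded in $J(n_d,\dots,n_{i+1})$. So $A$ is a $d$-tower.

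From now on, let $\cC$ be hereditary. Fix $k$ and $m$, and consider the structures that have a $k$-description after deleting at most $m$ elements. \emph{Colour} each remaining element by its types towards the deleted ones. Such a structure is determined, monotonically, by a bounded amount of data, the numbers of coloured cells in the unordered parts, and one word of colours for each ordered part. By the lemmas of Dickson and Higman, these structures form a wpo. The case $m=1$ shows that a simple class has finitely many minimal non-members.

Consequently, if the intersection of a chain of hereditary classes is simple, then it equals one of them. By Zorn's lemma, $\cC$ has a minimal hereditary subclass $\cI$ that is not simple. For each $Y\in\cI$, the class $\cI\setminus\up Y$ is simple and hence a wpo. So $\cI$ is a wpo. It is also directed, since a union of two simple classes is simple. We distinguish three cases.

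\emph{Case 1: for some $Y\in\cI$, the number of disjoint copies of $Y$ in members of $\cI$ is bounded.} Deleting a maximal family of disjoint copies leads into the simple class $\cI\setminus\up Y$. So all members of $\cI$ are of the above form, for fixed $k$ and $m$. Suppose the number of colour changes along the ordered parts were bounded. Then we could split the unordered parts by colour, split the ordered parts into monochromatic intervals, and give each deleted element its own part. This would make $\cI$ simple.

So the number of changes is unbounded. By the pigeonhole principle, there are fixed sorts, a fixed non-symmetric type, and two types $\alpha\ne\gamma$ with the following property. For every word over $\{\alpha,\gamma\}$, the class $\cI$ contains a structure that consists of an element $z$ and a set linearly ordered by the non-symmetric type, along which $\tp(z,\cdot)$ spells this word. Let $A(\overline n)$ be the structure for
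\[
  \alpha^{n_1+1}\,\gamma\,\alpha^{n_2+1}\,\gamma\cdots\gamma\,\alpha^{n_d+1}.
\]
The $d$ runs of $\alpha$ are blocks. Suppose some block contains elements $x$ and $y$ of different runs, and let $e$ be a $\gamma$-position between them. By $(\dagger)$, the element $e$ lies in this block between $x$ and $y$. Again by $(\dagger)$, the element $z$ lies both between $x$ and $e$ and between $e$ and $y$. This is impossible, so $A$ is a $d$-tower by Lemma~\ref{L-blocks}.

\emph{Case 2: $\cI$ is the age of a pattern.} Then Lemma~\ref{L-pattern} applies.

\emph{Case 3: neither of the above holds.} We construct patterns $M_i$ on $W_i\times\bN$ whose ages are contained in $\cI$, where $\emptyset=W_0\subseteq W_1\subseteq\cdots$ and $M_i$ extends $M_{i-1}$. Choose $Y_i\in\cI$ outside the age of $M_{i-1}$. Since $\cI$ is directed and Case 1 fails, for each $n$ some member of $\cI$ contains $n$ columns of $M_{i-1}$ and $n$ copies of $Y_i$, all pairwise disjoint. Add one copy to each column. Ramsey's theorem for pairs of enlarged columns, together with the pigeonhole principle, yields a pattern $M_i$ in which every column contains a copy of $Y_i$.

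Let $A(n_d,\dots,n_1)$ be the substructure of $M_d$ consisting of $n_d$ full columns, followed by $n_{d-1}$ columns restricted to $W_{d-1}$, and so on. After deleting a bounded number of elements, each member of $J(n_d,\dots,n_i)$ belongs to the age of $M_{i-1}$. So the number of disjoint copies of $Y_i$ is bounded in $J(n_d,\dots,n_i)$. It is unbounded in $J(n_d,\dots,n_{i+1})$, which proves (T1).

For (T2), let $g_i(\overline n)$ be the number of subsets of $A(\overline n)$ that induce $Y_i$. Sorting these subsets by how many columns of each group they meet shows that $g_i$ is a linear combination of products $\prod_j\binom{n_j}{c_j}$, hence a polynomial. It vanishes if $n_i=\dots=n_d=0$, and it is positive if $n_i>0$.

By induction on $e$, the restrictions of $g_1,\dots,g_e$ to $n_{e+1}=\dots=n_d=0$ are algebraically independent. Indeed, the restriction of $g_e$ is not zero, so from a nontrivial relation we can cancel the largest power of $g_e$ that divides it. Setting $n_e=0$ then gives a nontrivial relation for $e-1$.

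Now suppose that $(g_1,\dots,g_d)$ takes fewer than $t^d$ values on $\{0,\dots,n\}^d$. Then some nonzero polynomial $\Phi$ of degree less than $t$ in each variable vanishes at all these values. The polynomial $\Phi(g_1,\dots,g_d)$ is nonzero, has degree $O(t)$, and vanishes on $\{0,\dots,n\}^d$. Hence $n=O(t)$. Since the $g_i$ are isomorphism invariants, (T2) follows.
\end{proof}

\section*{Open questions}

We do not know whether Theorem~\ref{T-pure} holds for lower finite wpos with infinitely many rays. A counterexample could not be a bqo and, by Theorem~\ref{T-size}, could not define the comparison of any norm.

Theorem~\ref{T-pure} also applies to hereditary wpo classes over finite signatures of higher arity, since Ramsey's theorem again bounds the number of rays. We have proved the full equivalence of Theorem~\ref{T-classes} only for arity two, and we expect it to hold in general.

Finally, we made no attempt to minimise the number of quantifier alternations in our interpretation. For the subword order, the $\Sigma_2$-theory is already undecidable \cite{KS15,HSZ17}. It would be interesting to find the smallest fragment that is undecidable for all orders covered by Theorem~\ref{T-pure}.

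\end{document}
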